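\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{defn}{{\bf Definition}}[section]
\newtheorem{lemma}[defn]{{\bf Lemma}}
\newtheorem{prop}[defn]{{\bf Proposition}}
\newtheorem{theo}[defn]{{\bf Theorem}}
\newtheorem{cor}[defn]{{\bf Corollary}}
\newtheorem{remark}[defn]{{\bf Remark}}

\newcommand{\lk}[2]{{\rm lk}_{#1}(#2)}
\newcommand{\Kd}{{\mathcal K}(d)}

\begin{document}
\title{\bf Non-existence of tight neighborly manifolds with
{\boldmath$\beta_1=2$}: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-5mm}

\noindent{\bf Abstract:\ } {\small An $n$-vertex triangulation of a closed
connected $d$-manifold, $d\geq 3$, is \emph{tight neighborly} when
$\binom{n-d-1}{2}=\binom{d+2}{2}\beta_1$. Singh proved that this never
happens with $\beta_1=2$. We obtain his theorem from one averaging argument.
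Such a triangulation would give $n$ pairwise intersecting subtrees of a
graph, all of the same size. On average, fewer than three edges leave a
tree, and this forces one tree to lie properly inside another. The only
result we quote is the theorem of Novik and Swartz on which the notion of
tight neighborliness is based.}

\bigskip

\noindent {\small {\em MSC 2020\,:} 57Q15, 05E45.

\noindent {\em Keywords\,:} Tight neighborly triangulation; Stacked ball;
Double counting.}

\section*{Introduction}

From a theorem of Novik and Swartz \cite{NS}, Lutz, Sulanke and Swartz
\cite{LSS} derived a lower bound for the number $n$ of vertices of a
triangulated $d$-manifold with given first Betti number (Proposition
\ref{prop:ns} below). They named the cases of equality {\em tight
neighborly}. In every dimension $d\geq 3$ there are examples with
\begin{itemize}
\item $\beta_1=0$ and $n=d+2$ (the boundary of a simplex),
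\item $\beta_1=1$ and $n=2d+3$ (K\"uhnel \cite{K86}),
\item $\beta_1=d^2+5d+6$ and $n=d^2+5d+5$ (Datta and Singh \cite{DS}).
\end{itemize}
For $\beta_1=2$ the arithmetic allows $(d,n)=(13,35),(83,204),\ldots$, and
the first of these was left open in \cite[Section 4]{Ef}. Singh \cite{Singh}
excluded them all. We know of no other proof of his theorem.

Singh fills the manifold with a $(d+1)$-manifold and determines enough of
the structure of its dual graph to bound $n$. He proves that the graph is
$2$-connected, decides when it is a cycle, identifies its cycle rank with
$\beta_1$, bounds the length of its unbranched paths, and deduces that its
branch points cover all $n$ vertices. The proof given here needs none of
these five steps, nor the fact that the filling is a manifold.

We do keep several earlier ideas. The sets we call cells come from the
filling construction of Bagchi and Datta \cite{BD} (see also Murai and Nevo
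\cite{MN}). The description of vertices by intersecting trees is due to
Datta and Singh \cite{DS}. Singh used the size of these trees, the resulting
count of edges, and the fact that a tree cannot fit into a smaller piece of
the graph \cite[Lemmas 2.3, 2.4 and 2.8]{Singh}. What we need of this is
proved below. The new step is to count the edges that {\em leave} each tree,
and to take the smaller piece inside a tree that has few of them.

\section{Preliminaries}

Graphs are finite and simple, and simplicial complexes are finite and
abstract. We speak of the {\em nodes} of a graph and the {\em vertices} of a
complex. Manifolds are closed and connected, and $\beta_1$ is taken with
coefficients in $\mathbb{Z}_2$. A complex $X$ has vertex set $V(X)$, of size
$f_0(X)$, and is {\em neighborly} if every two vertices form a face. The
{\em link} of a vertex $x$ is
$\lk{X}{x}=\{\alpha : x\notin\alpha,\ \alpha\cup\{x\}\in X\}$.

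Let $X$ be pure of dimension $d$. Its {\em boundary} $\partial X$ is
generated by the $(d-1)$-faces that lie in exactly one facet. Its {\em dual
graph} $\Lambda(X)$ has the facets as nodes, two being adjacent when they
share $d$ vertices. A {\em stacked $d$-ball} is built from one $d$-simplex
by repeatedly adding a facet $\tau\cup\{v\}$, where $\tau$ is a facet of the
current boundary and $v$ is a new vertex. The following facts are standard.

\begin{lemma}\label{lem:ball}
Let $B$ be a stacked $d$-ball, $d\geq 4$.
\begin{enumerate}[{\rm (a)}]
\item $\Lambda(B)$ is a tree with $f_0(B)-d-1$ edges.
\item A set of vertices that are pairwise joined by edges of $B$ is a face
of $B$.
\item Every face of $B$ with at most three vertices lies in $\partial B$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold for a simplex. We check that they survive the
addition of $\sigma=\tau\cup\{v\}$. (a) Exactly one old facet contains
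$\tau$, so the dual graph gains a leaf. (b) The new edges are those from $v$
to $\tau$, so any new set of pairwise joined vertices lies in $\sigma$.
(c) The boundary facet $\tau$ is replaced by the sets $\sigma\setminus\{u\}$,
$u\in\tau$. Since $|\tau|\geq 4$, every subset of $\sigma$ with at most
three elements lies in one of them.
\end{proof}

Walkup's class $\Kd$ \cite{Walkup} consists of the triangulated
$d$-manifolds in which each vertex link is the boundary of a stacked
$d$-ball. Our one external input, which is also the starting point of
\cite{Singh}, is the following consequence of \cite[Theorem 5.2]{NS}. See
\cite{LSS}, and \cite[Corollary 1.5]{DS} for this formulation.

\begin{prop}[Novik and Swartz; Lutz, Sulanke and Swartz]\label{prop:ns}
For $d\geq 3$, every $n$-vertex triangulated $d$-manifold $M$ satisfies
\begin{equation}\label{eq:bound}
\binom{n-d-1}{2}\geq\binom{d+2}{2}\beta_1(M).
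\end{equation}
If $d\geq 4$ and equality holds, then $M$ is neighborly and belongs to $\Kd$.
\end{prop}

By definition, $M$ is {\em tight neighborly} when (\ref{eq:bound}) is an
equality.

\section{Non-existence for {\boldmath$\beta_1=2$}}

\begin{theo}[Singh \cite{Singh}]\label{thm:main}
No tight neighborly triangulated manifold of dimension $d\geq 3$ has
$\beta_1=2$.
\end{theo}

\noindent{\bf Proof-Sketch:} We attach a tree $T_x$ to each vertex $x$.
These trees lie in a common graph, have equal size and meet pairwise. When
$\beta_1=2$, averaging gives a tree $T_x$ that is joined to the rest of the
graph by at most two edges. Too few trees pass through these edges, so some
$T_y$ is trapped in a proper part of $T_x$.

\medskip

Let $M$ be a neighborly member of $\Kd$ with $n$ vertices, $d\geq 4$. A {\em
cell} is a set of $d+2$ vertices, every three of which form a face of $M$.
Let $G$ be the graph whose nodes are the cells, two being adjacent when they
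share $d+1$ vertices. For $x\in V(M)$, let $T_x$ be the subgraph of $G$
induced by the cells containing $x$.

\begin{lemma}\label{lem:trees}
Each $T_x$ is a tree with $n-d-2$ edges, and any two of these trees have a
common node.
\end{lemma}

\begin{proof}
Write $\lk{M}{x}=\partial B$ with $B$ a stacked $d$-ball. By Lemma
\ref{lem:ball}(c) and neighborliness, $V(B)=V(M)\setminus\{x\}$. Let
$\alpha$ be a set of $d+1$ vertices of $B$. If $\alpha\cup\{x\}$ is a cell,
then every two vertices of $\alpha$ are joined in $\lk{M}{x}$, so $\alpha$
is a facet of $B$ by Lemma \ref{lem:ball}(b). If $\alpha$ is a facet of $B$,
then its subsets of size at most three lie in $\lk{M}{x}$ by Lemma
\ref{lem:ball}(c), so $\alpha\cup\{x\}$ is a cell. Hence
$T_x\cong\Lambda(B)$, and Lemma \ref{lem:ball}(a) gives the first claim. Any
$y\neq x$ lies in a facet $\alpha$ of $B$, and then $\alpha\cup\{x\}$ is a
node of both $T_x$ and $T_y$.
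\end{proof}

\begin{proof}[{\bf Proof (Theorem \ref{thm:main})}]
Suppose that $M$ is a counterexample with $n$ vertices, and put $k=d+1$ and
$q=n-d-2\geq 0$. Equality in (\ref{eq:bound}) reads $q(q+1)=2k(k+1)$. For
$d=3$ this is $q(q+1)=40$, which has no integer solution. So $d\geq 4$, and
Lemma \ref{lem:trees} applies by Proposition \ref{prop:ns}. Since
$k(k+1)<2k(k+1)<\frac{3k}{2}\left(\frac{3k}{2}+1\right)$ for $k>2$, we have
\begin{equation}\label{eq:range}
k<q<\frac{3k}{2}.
\end{equation}

Say that an edge of $G$ {\em leaves} $T_x$ if exactly one of its ends is in
$T_x$. An edge $\sigma\tau$ lies in $T_x$ for the $k$ vertices
$x\in\sigma\cap\tau$, and leaves $T_x$ for the two other vertices $x$ of
$\sigma\cup\tau$. Each of the $n$ trees has $q$ edges, so $G$ has $nq/k$
edges. The average number of edges leaving a tree is therefore $2q/k<3$.

Choose $x$ so that at most two edges leave $T_x$. Choose nodes
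$\sigma_1,\sigma_2$ of $T_x$, possibly equal, so that each of these edges
has $\sigma_1$ or $\sigma_2$ as an end. Both cells contain $x$, so
\[
|\sigma_1\cup\sigma_2|\leq 2k+1<q+k+1=n,
\]
and there is a vertex $y\notin\sigma_1\cup\sigma_2$. The tree $T_y$ avoids
$\sigma_1$ and $\sigma_2$, so none of its edges leaves $T_x$. It is
connected and meets $T_x$, so it is contained in $T_x-\sigma_1$. This is
impossible, since $T_x$ and $T_y$ both have $q+1$ nodes.
\end{proof}

\begin{remark}{\rm
In the first case $(d,n)=(13,35)$, the graph $G$ would have $50$ edges. Each
leaves two trees, and $100<3\cdot 35$. The last two paragraphs of the proof
do not mention homology: they use only Lemma \ref{lem:trees} and
(\ref{eq:range}). Writing (\ref{eq:range}) in terms of $n$ and $d$ gives a
purely combinatorial form of the theorem.}
\end{remark}

\begin{cor}
For $d\geq 4$, no neighborly member of $\Kd$ has $n$ vertices with
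$2d+3<n<(5d+7)/2$.
\end{cor}

{\small
\begin{thebibliography}{9}

\bibitem{BD} B. Bagchi, B. Datta, On $k$-stellated and $k$-stacked spheres,
{\em Discrete Math.} {\bf 313} (2013), 2318--2329.

\bibitem{DS} B. Datta, N. Singh, An infinite family of tight triangulations
of manifolds, {\em J. Combin. Theory Ser. A} {\bf 120} (2013), 2148--2163.
Numbering as in arXiv:1210.1045.

\bibitem{Ef} F. Effenberger, Stacked polytopes and tight triangulations of
manifolds, {\em J. Combin. Theory Ser. A} {\bf 118} (2011), 1843--1862.

\bibitem{K86} W. K\"uhnel, Higher dimensional analogues of Cs\'asz\'ar's
torus, {\em Results Math.} {\bf 9} (1986), 95--106.

\bibitem{LSS} F. H. Lutz, T. Sulanke, E. Swartz, $f$-vectors of
$3$-manifolds, {\em Electron. J. Combin.} {\bf 16}(2) (2009), \#R13.

\bibitem{MN} S. Murai, E. Nevo, On $r$-stacked triangulated manifolds,
{\em J. Algebraic Combin.} {\bf 39} (2014), 373--388.

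\bibitem{NS} I. Novik, E. Swartz, Socles of Buchsbaum modules, complexes and
posets, {\em Adv. Math.} {\bf 222} (2009), 2059--2084.

\bibitem{Singh} N. Singh, Non-existence of tight neighborly triangulated
manifolds with $\beta_1=2$, {\em Adv. Geom.} {\bf 14} (2014), 561--569.
Numbering as in arXiv:1207.7249.

\bibitem{Walkup} D. W. Walkup, The lower bound conjecture for $3$- and
$4$-manifolds, {\em Acta Math.} {\bf 125} (1970), 75--107.

\end{thebibliography}
}

\end{document}
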